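\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\hot}{\operatorname{h.o.t.}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}

\title[Formal invariants of $\mathfrak{sl}_2(\C)$-connections]{Formal invariants of singularities of meromorphic $\mathfrak{sl}_2(\C)$-connections from one linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
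A theorem of Klime\v{s} identifies the formal gauge invariants of a singularity of a traceless $2\times2$ system, however degenerate, with a jet of a quadratic differential, together with one residue in a resonant case. We give a short proof. Gauge transformations correspond to solutions of one scalar linear equation, and this equation is triangular in the basis of monomials. Its resonant obstruction is computed exactly, which corrects one clause of the original statement.

The accompanying gauge--coordinate and point classifications are then obtained with the help of the implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}

Near a pole of order $k+1$, a meromorphic $\mathfrak{sl}_2(\C)$-connection can be written in a suitable analytic frame as
\[\nabla=\dd-\begin{pmatrix}0&1\\Q(x)&0\end{pmatrix}\frac{\dd x}{x^{k+1}}.\]
The formal theory of such singularities goes back to Birkhoff, Hukuhara, Turrittin and Levelt. Complete invariants under power series transformations were described through formal solutions by Jurkat, Lutz \& Peyerimhoff \cite{JLP} and Balser, Jurkat \& Lutz \cite{BJL}. The result announced as the main one in the paper \cite{K} of M.~Klime\v{s} reads these invariants directly from a jet of the quadratic differential
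\[Q(x)\big(\tfrac{\dd x}{x^{k+1}}\big)^2.\]
It consists of a gauge classification, accompanied by a gauge--coordinate and a point classification \cite[Theorems 2.7--2.9]{K}. We reprove all three. The largely independent second part of \cite{K}, on confluence, is not treated here.

The gauge equivalences of \cite{K} are built indirectly, in three steps:
\begin{itemize}
\item[(i)] a formal change of coordinate is constructed as an infinite composition, using the transformation law of a Schwarzian derivative;
\item[(ii)] the resonant step is handled by the classification of meromorphic $1$-forms;
\item[(iii)] the change of coordinate is embedded in a formal flow and traded for a gauge transformation, following V.~Heu \cite{Heu}.
\end{itemize}
Our proof of the gauge classification, in \S\,\ref{sec:linear}, has none of these steps and uses no outside result. It starts from the equations for the entries of a gauge transformation, which serve in \cite{K} to prove necessity. We observe that they amount to one linear equation, whose coefficients read
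\[\chi(n)\,b_n=\text{a linear form in the preceding unknowns},\]
with an explicit polynomial $\chi$. Both necessity and sufficiency follow from this. At most one positive integer is a root of $\chi$, and the corresponding equation is evaluated by taking the residue of a derivative.

This evaluation shows that one clause of \cite[Theorem 2.7]{K} is false as printed. At a strongly resonant singularity with $k>0$, the value of the residue $\rho$ is a gauge invariant, and not only its vanishing (Example~\ref{ex}). We prove the theorem with this correction.

In \S\,\ref{sec:coord} a gauge--coordinate equivalence is turned into a point equivalence by solving one implicit equation. The argument is the same for formal and for convergent series, so the Stokes matrices used at this point in \cite{K} are not needed. The gauge--coordinate classification then follows from the gauge classification and the local normal form of quadratic differentials.

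\section{Individual singularities}

Fix $k\geq0$. For $Q\in\C\{x\}$, the \emph{system $Q$} is the companion system
\begin{equation}\label{eq:system}
\delta y=A_Qy,\qquad A_Q=\begin{pmatrix}0&1\\Q&0\end{pmatrix},\qquad \delta=x^{k+1}\tfrac{\dd}{\dd x},
\end{equation}
of the equation $(\delta^2-Q)y_1=0$. Put
\[m=\ord_0Q\leq\infty,\qquad r=\min\{m,2k\}.\]
The singularity is \emph{irregular} if $m<2k$, and \emph{regular} otherwise.

\begin{notation}
A prime marks the objects attached to a second system $Q'$ with the same $k$; it is never a derivative. We write $\jet^nQ$ for the Taylor polynomial of degree $n$, and $\hot$ for terms of higher degree than the last monomial displayed, even if the coefficient of that monomial is zero.
\end{notation}

\subsection{Transformations of companion systems}

A formal, resp.\ analytic, \emph{gauge--coordinate transformation} is a map $(x,y)\mapsto(\phi(x),T(x)y)$ given by formal, resp.\ convergent, power series with $\phi(0)=0$, $\phi_x(0)\neq0$ and $\det T(0)\neq0$. It takes the system $Q$ to the system $Q'$ if
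\begin{equation}\label{eq:conj}
\delta T=\psi\,(A_{Q'}\circ\phi)\,T-TA_Q,\qquad \psi=\delta\phi/\phi^{k+1}.
\end{equation}
Here $\psi(0)\neq0$, and $\det T$ is constant because both systems are traceless. The transformation is
\begin{itemize}
\item \emph{tangent to identity} if $\phi_x(0)=1$ and $T(0)=I$;
\item a \emph{gauge transformation} if $\phi(x)=x$;
\item a \emph{point transformation} if $T=G_\phi:=\begin{psmallmatrix}\psi^{1/2}&0\\-\delta(\psi^{-1/2})&\ \psi^{-1/2}\end{psmallmatrix}$.
\end{itemize}
The second column of \eqref{eq:conj} and the constancy of $\det T$ show that an invertible lower triangular solution is a constant multiple of $G_\phi$. For $T=G_\phi$, equation \eqref{eq:conj} reduces to
\begin{equation}\label{eq:law}
Q=\psi^2\,Q'\circ\phi+\psi^{1/2}\delta^2(\psi^{-1/2}),
\end{equation}
where the last term is $O(x^{2k+1})$.

\subsection{Formal theory}

\begin{definition}
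The \emph{square residue} is $\mu=\big(\res_0\sqrt Q\,\frac{\dd x}{x^{k+1}}\big)^2$, understood as $0$ for odd $m$. In the regular case $Q=\mu x^{2k}+\hot$ A regular singularity is \emph{resonant} if
\[4\mu+k^2=l^2,\qquad l\in\Z_{\geq0},\]
and \emph{strongly resonant} if moreover $l>k$, which forces $m=2k$.
\end{definition}

At a resonant singularity put $\sigma=\frac{l-k}2$. Then
\begin{equation}\label{eq:frob}
(\delta^2-Q)\,x^{\sigma+n}=n(n+l)\,x^{\sigma+n+2k}+\hot
\end{equation}
Hence the solutions of $(\delta^2-Q)y_1=0$ in $x^\sigma\C[[x]]$ are the multiples of a unique $\eta=x^\sigma+\hot$ Define
\[\rho=\rho(Q)=\res_0\frac{\dd x}{\eta^2x^{k+1}}.\]
If $l=0$, then $\rho=1$. If $l>0$, then by \eqref{eq:frob} adding $\alpha x^{2k+l}$ to $Q$ adds $\frac{\alpha}{2l^2}x^{\sigma+l}+\hot$ to $\eta$, so
\begin{equation}\label{eq:affine}
\rho(Q+\alpha x^{2k+l})=\rho(Q)-\alpha/l^2,\qquad\text{while}\quad \rho(\mu x^{2k})=0.
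\end{equation}

\begin{theorem}[Formal gauge classification]\label{thm:gauge}
Put $N=r-1$ if $0<m\leq2k$, and $N=r$ otherwise.
\begin{enumerate}
\item The systems $Q$ and $Q'$ are formally gauge equivalent if and only if
\[\jet^{k+N}Q=\jet^{k+N}Q'\]
and, in the strongly resonant case,
\[\rho=\rho'\quad\text{if }k>0,\qquad\qquad \rho=0\Leftrightarrow\rho'=0\quad\text{if }k=0.\]
\item They are formally tangent-to-identity gauge equivalent if and only if $\jet^{k+r}Q=\jet^{k+r}Q'$ and, in the strongly resonant case, $\rho=\rho'$.
\item The class of $Q$ in the sense of (2) contains exactly one normal form: $\jet^{k+r}Q+\alpha x^{2k+l}$, $\alpha\in\C$, in the strongly resonant case, and $\jet^{k+r}Q$ otherwise.
\end{enumerate}
\end{theorem}

\begin{theorem}[Formal gauge--coordinate classification]\label{thm:coord}
The systems $Q$ and $Q'$ are formally gauge--coordinate equivalent if and only if $r=r'$, $\mu=\mu'$ and, in the resonant case, $\rho=0\Leftrightarrow\rho'=0$. The class of $Q$ contains
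\[\begin{cases}
x^m\big(1+2\sqrt\mu\,x^{k-m/2}\big)&\text{if $m<2k$},\\
\mu x^{2k}+x^{2k+l}&\text{if $Q$ is resonant, $l>0$ and $\rho\neq0$},\\
\mu x^{2k}&\text{otherwise}.
\end{cases}\]
All systems with $m>3k$ are equivalent.
\end{theorem}

\begin{theorem}[Formal/analytic point classification]\label{thm:point}
Formal, resp.\ analytic, gauge--coordinate equivalence of systems \eqref{eq:system} coincides with formal, resp.\ analytic, point equivalence. The same holds for the tangent-to-identity versions.
\end{theorem}

These are \cite[Theorems 2.7--2.9]{K}, where $r$ is called $\tilde N$, with two changes. In Theorem~\ref{thm:gauge}(1), the paper \cite{K} asks only for $\rho=0\Leftrightarrow\rho'=0$, whatever $k$ is. In Theorem~\ref{thm:coord}, the second normal form has been restricted to $l>0$, since for $l=0$ the added term would change $\mu$.

Several cases were known before \cite{K}. The Fuchsian case $k=0$ is classical. For the gauge classification with $k>0$, $m\leq1$, see Diarra \& Loray \cite[\S2]{DL}, and for normal forms with $k=1$ see Hertling \cite[\S4]{Hertling}. Theorem~\ref{thm:point} for $k=0$ or $m\leq 1$ is in \cite{K2}.

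\subsection{The linear equation for gauge transformations}\label{sec:linear}

Put
\[E=Q'-Q,\qquad S=\tfrac12(Q'+Q),\qquad d=\ord_0E.\]
A gauge equivalence gives $A_{Q'}\equiv TA_QT^{-1}\bmod x^{k+1}$, so $d\geq k+1$ by taking determinants. The jet conditions of Theorem~\ref{thm:gauge} imply the same inequality, so we assume it throughout this subsection. For $b=\sum b_nx^n\in\C[[x]]$ define
\begin{align*}
Kb&=2S\,\delta b+b\,\delta S-\tfrac12\delta^3b-\tfrac12E\int_0^xEb\,\tfrac{\dd x}{x^{k+1}},\\
Lb&=2Q\,\delta b+b\,\delta Q-\tfrac12\delta^3b.
\end{align*}
Up to a constant factor, $L$ is the symmetric square of $\delta^2-Q$. Operators like $K$, attached to two potentials, are familiar from the theory of B\"acklund transformations \cite{CD}. The computation in the first lemma is the one made in \cite[proof of Theorem 2.7]{K}.

\begin{lemma}\label{lem:scalar}
For a matrix $T$ over $\C[[x]]$, the matrix $\delta T-A_{Q'}T+TA_Q$ vanishes outside the entry $(2,1)$ if and only if
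\begin{equation}\label{eq:T}
T=\begin{pmatrix}a-\frac12\delta b&b\\[2pt] Sb-\frac12\delta^2b&a+\frac12\delta b\end{pmatrix},\qquad a=a_0+\tfrac12\int_0^xEb\,\tfrac{\dd x}{x^{k+1}},
\end{equation}
for some $a_0\in\C$, $b\in\C[[x]]$. That entry is then $Kb-a_0E$, and $T(0)=a_0I+b_0A_Q(0)$. Thus formal gauge transformations from $Q$ to $Q'$ correspond to the solutions of
\begin{equation}\label{eq:main}
Kb=a_0E,\qquad a_0^2-Q(0)\,b_0^2\neq0.
\end{equation}
\end{lemma}

\begin{proof}
For $T=\begin{psmallmatrix}t_1&b\\c&t_2\end{psmallmatrix}$ the matrix in question is
\[\begin{pmatrix}\delta t_1-c+Qb&\delta b+t_1-t_2\\ \delta c-Q't_1+Qt_2&\delta t_2+c-Q'b\end{pmatrix}.\]
The entry $(1,2)$ vanishes when $t_{1,2}=a\mp\frac12\delta b$ for some $a$. The sum and the difference of the diagonal entries then vanish when $\delta a=\frac12Eb$ and $c=Sb-\frac12\delta^2b$. The remaining entry is $\delta c+S\,\delta b-Ea=Kb-a_0E$.
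\end{proof}

\begin{lemma}\label{lem:triangular}
\begin{enumerate}
\item One has $Lx^n=\chi(n)\,x^{n+k+r}+\hot$, where $\chi(0)\neq0$ if and only if $0<m\leq2k$. For $n\geq1$, $\chi(n)=0$ if and only if $Q$ is strongly resonant and $n=l-k$.
\item The series $(K-L)x^n$ is $O(x^{n+d})$, and it is $O(x^{n+d+1})$ if $k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\delta x^n=nx^{n+k}$ one gets
\[\chi(n)=\begin{cases}(2n+m)\,q&\text{if $m<2k$ and $Q=qx^m+\hot$},\\[2pt]
\frac12(n+k)\big(4\mu+k^2-(n+k)^2\big)&\text{if $m\geq2k$},\end{cases}\]
which gives (1). The series $(K-L)x^n$ consists of $E\,\delta x^n+\frac12x^n\delta E=O(x^{n+d+k})$ and of the integral term, which is $O(x^{n+2d-k})$. Since $d\geq k+1$, this gives (2).
\end{proof}

\begin{lemma}\label{lem:residue}
Let $Q,Q'$ be resonant with the same $l>0$, and suppose that $Kb-a_0E=\kappa\,x^{2k+l}$ with $\kappa\in\C$. Then
\[\kappa=l^2(\lambda_-\rho'-\lambda_+\rho),\qquad\text{where}\quad
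\lambda_\pm=\begin{cases}a_0&\text{if }k>0,\\ a_0\pm\frac l2b_0&\text{if }k=0\end{cases}\]
are the eigenvalues of $T(0)$ in \eqref{eq:T}.
\end{lemma}

\begin{proof}
Put
\[f=(a-\tfrac12\delta b)\,\eta+b\,\delta\eta,\qquad g=(a+\tfrac12\delta b)\,\eta'-b\,\delta\eta'.\]
As $f$ is the first component of $T\binom{\eta}{\delta\eta}$, Lemma~\ref{lem:scalar} gives $(\delta^2-Q')f=\kappa x^{2k+l}\eta$. Exchanging $Q$ with $Q'$ and $b$ with $-b$ preserves $K$ and $a$, and so gives $(\delta^2-Q)g=-\kappa x^{2k+l}\eta'$. The coefficients of $x^\sigma$ in $f$ and $g$ are $\lambda_+$ and $\lambda_-$. Hence, by \eqref{eq:frob},
\[f=\lambda_+\eta'+\tfrac{\kappa}{2l^2}x^{\sigma+l}+\hot,\qquad g=\lambda_-\eta-\tfrac{\kappa}{2l^2}x^{\sigma+l}+\hot\]
Since $l-2\sigma=k$, it follows that
\[\delta\Big(\frac b{\eta\eta'}\Big)=\frac{g\eta-f\eta'}{(\eta\eta')^2}=\frac{\lambda_-}{\eta'^2}-\frac{\lambda_+}{\eta^2}-\frac\kappa{l^2}\,x^k+\hot\]
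Multiply by $\dd x/x^{k+1}$ and take residues. The left side contributes $0$, because $b/(\eta\eta')$ is a formal Laurent series.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:gauge}]
In (1) and (2) we may assume $E\neq0$.

\emph{Necessity.} Let $(a_0,b)$ solve \eqref{eq:main}. If $r=0$, both jet conditions just say that $d\geq k+1$. If $r>0$, then $k>0$ and $Q(0)=0$, so $a_0\neq0$. By Lemma~\ref{lem:triangular},
\[a_0E+O(x^{d+1})=Lb=\chi(0)\,b_0\,x^{k+r}+\hot\]
Thus $d\geq k+r$, with strict inequality if $\chi(0)=0$ or $b_0=0$. This gives the jet condition in (1), and also in (2), where $b_0=0$. In the strongly resonant case $Q'$ then has the same $l$, and Lemma~\ref{lem:residue} with $\kappa=0$ gives $\lambda_-\rho'=\lambda_+\rho$. Here $\lambda_\pm\neq0$, and $\lambda_+=\lambda_-$ if $k>0$ or $T(0)=I$.

\emph{Sufficiency.} The jet condition in (1) says that either $d>k+r$, or $d=k+r$ and $0<m\leq2k$. In both cases $Kx^n=\chi(n)x^{n+k+r}+\hot$ by Lemma~\ref{lem:triangular}. Comparing the coefficients of $x^{n+k+r}$ therefore turns $Kb=a_0E$ into
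\begin{equation}\label{eq:rec}
\chi(n)\,b_n=\text{a linear form in }a_0,b_0,\dots,b_{n-1},\qquad n\geq0.
\end{equation}
Choose $a_0,b_0$ as follows.
\begin{itemize}
\item If $k=0$, $Q$ is strongly resonant and $\rho\neq\rho'$, so that $\rho\rho'\neq0$, take $\lambda_+=\rho'$ and $\lambda_-=\rho$. The equation $n=0$ reads $0=0$.
\item Otherwise take $a_0=1$. If $d>k+r$, take $b_0=0$. If $d=k+r$, then $\chi(0)\neq0$ and $Q(0)=0$; take $b_0$ from the equation $n=0$.
\end{itemize}
In every case the equation $n=0$ holds and $T(0)$ is invertible. In the strongly resonant case $\lambda_-\rho'=\lambda_+\rho$. Under the conditions of (2), $T(0)=I$.

If $Q$ is not strongly resonant, \eqref{eq:rec} now determines $b_1,b_2,\dots$, and \eqref{eq:main} is solved. If it is, skip the equation $n=l-k$, put $b_{l-k}=0$, and solve all the others. Then $Kb-a_0E=\kappa x^{2k+l}$ for some $\kappa$, and $\kappa=0$ by Lemma~\ref{lem:residue}.

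Part (3) follows from (2) and \eqref{eq:affine}, since $2k+l>k+r$ when $l>k$.
\end{proof}

\begin{example}\label{ex}
Let $k=1$, $Q=\frac34x^2+x^4$ and $Q'=\frac34x^2+2x^4$. Then $l=2$, $N=1$ and $\jet^2Q=\jet^2Q'$. By \eqref{eq:affine}, $\rho=-\frac14$ and $\rho'=-\frac12$ are both non-zero, so the conditions printed in \cite[Theorem 2.7]{K} hold. But $Kb=\frac32b_0x^3+O(x^5)$ for every $b$, and $Kb=a_0x^4$ forces $a_0=b_0=0$. The two systems are not formally gauge equivalent.
\end{example}

\subsection{Changes of coordinate}\label{sec:coord}

A system has symmetries obtained by sliding along its solutions, as in \cite[Lemma 3.6]{Heu} and \cite[Lemma 2.12]{K}. We take the sliding time as the unknown function.

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:point}]
Let $(\phi,T)$ take $Q$ to $Q'$. Write $\big(\Phi(s,x),M(s,x)y\big)$ for the time-$s$ flow of
\[\dot x=x^{k+1},\qquad\dot y=A_Q(x)y.\]
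It is analytic near every point $(s_0,0)$, with $\Phi(s,0)=0$, $\Phi_x(s,0)\neq0$ and $M(s,0)=e^{sA_Q(0)}$. For any power series $s(x)$, the map
\begin{equation}\label{eq:slide}
(x,y)\mapsto\big(\Phi(s(x),x),\ M(s(x),x)\,y\big)
\end{equation}
is a gauge--coordinate transformation from $Q$ to itself. For convergent $s$ this holds because each point moves along its own solution curve. For formal $s$ it follows by truncation, as each coefficient of \eqref{eq:conj} involves only a finite jet of $s$.

The matrix of \eqref{eq:slide} followed by $(\phi,T)$ is lower triangular when $F(s(x),x)=0$, where
\[F(s,x)=\big[T(\Phi(s,x))\,M(s,x)\big]_{12}.\]
Let $(u,v)$ be the first row of $T(0)$, and $\omega^2=Q(0)$. The first row of \eqref{eq:conj} at $x=0$ gives $u^2-\omega^2v^2=\psi(0)\det T(0)\neq0$. Therefore
\[F(s,0)=\begin{cases}us+v&\text{if }\omega=0,\\[2pt]
\frac1{2\omega}\big((u+\omega v)e^{\omega s}-(u-\omega v)e^{-\omega s}\big)&\text{if }\omega\neq0\end{cases}\]
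has a simple zero $s_0$. The formal, resp.\ analytic, implicit function theorem provides $s(x)$ with $s(0)=s_0$ and $F(s(x),x)=0$. The composite is then a point equivalence, up to a constant factor in its matrix. If $(\phi,T)$ is tangent to identity, then $v=0$ and we take $s_0=0$, so the composite is tangent to identity too.
\end{proof}

The last proof uses a classical fact \cite[\S6]{Strebel}: \emph{two germs of meromorphic quadratic differentials with poles of the same order $\geq3$ and the same square residue are related by an analytic change of coordinate.}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:coord}]
By Theorem~\ref{thm:point} we may pass freely between gauge--coordinate and point equivalence.

\emph{Necessity.} By \eqref{eq:law}, $\phi$ pulls back the quadratic differential of $Q'$ to that of $Q+O(x^{2k+1})$. Hence $r=r'$ and $\mu=\mu'$. In the resonant case $\psi^{-1/2}\,\eta'\circ\phi$ is a non-zero solution for $Q$ in $x^\sigma\C[[x]]$, so it equals $\lambda\eta$ with $\lambda\neq0$. Changing the variable in the residue gives $\rho=\lambda^2\rho'$.

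\emph{Sufficiency.} The substitution $w=x^{(k+1)/2}y_1$ turns $(\delta^2-Q)y_1=0$ into
\[w_{xx}=Vw,\qquad V=\frac{Q}{x^{2k+2}}+\frac{k^2-1}{4x^2},\]
and a point transformation into $(x,w)\mapsto(\phi,\phi_x^{1/2}w)$, in which $k$ no longer appears. So point equivalence depends only on $V$, and we may work at the smallest Poincar\'e rank, as in \cite{K2}. Namely, with $j=\lfloor r/2\rfloor$, replace $(k,Q)$ by
\[\Big(k-j,\ \ x^{-2j}\big(Q+\tfrac{k^2-(k-j)^2}4\,x^{2k}\big)\Big),\]
which has the same $V$, and do the same for $Q'$.

In the regular case we now have $k=0$. The numbers $4\mu+k^2$ and $\rho$ are unchanged, the latter because $x^{(k+1)/2}\eta$ is. So Theorem~\ref{thm:gauge}(1) gives the equivalence.

In the irregular case we now have $k\geq1$ and $m=m'\leq1$. The square residue is unchanged, since for even $m$ it depends only on $\jet^{k+m/2}Q$ and $k+\frac m2<2k$. The classical fact gives $\phi$ with $Q=\psi^2\,Q'\circ\phi$. By \eqref{eq:law}, $Q'$ is point equivalent to a system $Q+O(x^{2k+1})$, and this is gauge equivalent to $Q$ by Theorem~\ref{thm:gauge}(1), as $N=0$.

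Finally, the listed normal forms have the same $r$ and $\mu$ as $Q$, and meet the condition on $\rho$ by \eqref{eq:affine}. If $m>3k$, then $Q$ is already gauge equivalent to $0$ by Theorem~\ref{thm:gauge}(1).
\end{proof}

\end{document}
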